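\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cE}{\mathscr E}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}

\title[Canonical boundedness for normal crossing covers]{Miyaoka type inequalities and canonical boundedness for normal crossing covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $K_X^n\leq(4\sqrt2)^n\,n!\,\chi(\omega_X)$ for every Gorenstein minimal $n$-fold $X$ of general type which is birational to a cover of an abelian variety branched along a simple normal crossing divisor. For these varieties, this answers the boundedness questions of M.~Chen and Z.~Jiang in every dimension. In dimension three we drop the Gorenstein condition and prove the sharp inequality $K_X^3\leq72\chi(\omega_X)+3N$, where $N$ is the number of points of type $\frac12(1,1,1)$ on the cover.
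\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is $\bC$. The letter $X$ denotes a minimal projective $n$-fold of general type, so $X$ is $\bQ$-factorial and terminal and $K_X$ is nef and big. It is {\it Gorenstein} if $K_X$ is Cartier. When $p_g(X)\geq2$, we write $\varphi_1$ for the canonical map. By {\it canonical boundedness} for a class of $n$-folds we mean a uniform bound for the degree of $\varphi_1$ when this map is generically finite, and for the geometric genus of the components of its general fiber when it is not.

For $n=2$, canonical boundedness was deduced by Beauville \cite{Bea} from the inequality $K_X^2\leq9\chi(\omega_X)$.

For $n=3$ and $X$ Gorenstein, it was deduced by Hacon \cite{Hac} and by Chen and Hacon \cite{CH} from Miyaoka's inequality $K_X^3\leq72\chi(\omega_X)$. It fails for varieties of Cartier index $2$, as Hacon \cite{Hac} showed for the degree, and Chen and Jiang \cite{CJ} for the fibers.

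For $n\geq4$, the Miyaoka--Yau inequality no longer controls $\chi(\omega_X)$. The paper \cite{CJ} ends with the following problem.

\begin{qu}[Chen--Jiang]\label{question}
Does canonical boundedness hold for Gorenstein minimal $n$-folds with $n\geq4$ and $p_g\geq2$? Do they satisfy an effective inequality $K_X^n\leq c(n)p_g(X)$?
\end{qu}

We study this question for a class of varieties in which index $2$ counterexamples do occur. Let $B$ be a smooth projective $n$-fold with $K_B$ nef. A {\it normal crossing cover of $B$} is a finite surjective morphism $g\colon Y\to B$ from a normal variety, \'etale outside a simple normal crossing divisor $D=\sum D_j$ whose components are nef. The last condition is automatic when $B$ is an abelian variety. The cover may have any degree and need not be Galois. The singularities of $Y$ need not be canonical, so a minimal model of $Y$ need not be finite over $B$. The Ein--Lazarsfeld threefolds \cite[Example 1.13]{EL} and the varieties of \cite[Example 2.3]{CJ} are normal crossing covers of abelian varieties.

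\begin{theo}\label{main}
Let $B$ be an abelian variety or, more generally, a product of an abelian variety and curves of genus at least $2$. If $X$ is Gorenstein and birational to a normal crossing cover of $B$, then
$$K_X^n\leq(4\sqrt2)^n\,n!\,\chi(\omega_X)\leq(4\sqrt2)^n\,n!\,p_g(X).$$
\end{theo}

A product of curves has $K_X^n=2^n n!\,\chi(\omega_X)$, so the constant is optimal up to an exponential factor. In the opposite direction there is the Severi inequality $K_X^n\geq2\,n!\,\chi(\omega_X)$ of Barja \cite{Bar} and Zhang \cite{Zh}.

For threefolds, a single type of singular point is responsible for the failure of Miyaoka's inequality.

\begin{theo}\label{three}
Let $B$ be any smooth projective threefold with $K_B$ nef, and let $X$ be birational to a normal crossing cover $Y$ of $B$. Let $N$ be the number of points of $Y$ of type $\frac12(1,1,1)$. Then
$$K_X^3\leq72\,\chi(\omega_X)+3N.$$
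Neither coefficient can be lowered, even when $B$ is abelian.
\end{theo}

\begin{coro}\label{bounded}
Let $X$ be birational to a normal crossing cover of a variety $B$ as in Theorem \ref{main}. Suppose either that $X$ is Gorenstein, and put $c=(4\sqrt2)^nn!$, or that $X$ is a threefold of odd Cartier index, and put $c=72$. Assume $p_g(X)\geq2$.
\begin{itemize}
\item[(1)] If $\varphi_1$ is generically finite, then $\deg\varphi_1\leq(n+1)c$.
\item[(2)] If the general fiber of $\varphi_1$ has dimension $d>0$, then a smooth model $F$ of any of its components satisfies
$$\vol(F)\leq(n-d+1)(n-d+2)^d\,c.$$
In particular, $p_g(F)$ is bounded in terms of $n$.
\end{itemize}
\end{coro}

These results answer Question \ref{question} only for normal crossing covers. The hypothesis on the branch divisor is essential to our proofs, and we have not been able to remove it.

Two earlier results are close to ours. Du and Gao \cite{DG} bounded $\deg\varphi_1$ in terms of $n$ when $\varphi_1$ is itself an abelian cover of $\bP^n$. J.~A.~Chen, Debarre and Jiang \cite{CDJ} proved that threefolds of general type and maximal Albanese dimension with $\chi(\omega_X)=0$ are Ein--Lazarsfeld threefolds, up to birational maps and \'etale covers. Theorem \ref{three} is a quantitative counterpart of their theorem for normal crossing covers.

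In Section 2 we express $\chi(\omega_Y)$ and $K_Y^n$ as sums of non-negative local terms, using the residue formula of Ohtsuki and Esnault--Viehweg, and we compare the two sums term by term. Examples \ref{E1} and \ref{E2} give the optimality in Theorem \ref{three}. Example \ref{E3} shows that the conditions on the Cartier index in Corollary \ref{bounded} cannot be replaced by $\chi(\omega_X)>0$.

\section{\bf Proof of the inequalities}

Let $\Gamma\subset(\bQ/\bZ)^k$ be a finite subgroup. We represent its elements by vectors $(x_1,\dots,x_k)\in[0,1)^k$ and denote by $e_i$ the order of the image of $\Gamma$ in the $i$-th factor. Put
$$T(\Gamma)=\sum_{x\in\Gamma}x_1\cdots x_k,\qquad V(\Gamma)=|\Gamma|\prod_{i=1}^k\Big(1-\frac1{e_i}\Big).$$
An element of $\Gamma$ is {\it full} if none of its coordinates is zero. Only full elements contribute to $T(\Gamma)$.

Fix a normal crossing cover $g\colon Y\to B$. Let $y\in Y$, and choose local coordinates at $g(y)$ such that $D=\{z_1\cdots z_l=0\}$. The local fundamental group of $B\setminus D$ is $\bZ^l$. Hence the analytic germ $(Y,y)$ is obtained by adjoining the monomials $z^m$, $m\in M$, for a lattice $\bZ^l\subset M\subset\bQ^l$, and normalizing. We put $\Gamma_y=M/\bZ^l$. The local degree of $g$ is $|\Gamma_y|$. The preimage of $\{z_i=0\}$ is irreducible near $y$, with ramification index $e_i$. Also $Y$ has quotient singularities, so it is $\bQ$-factorial with rational singularities.

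A {\it $k$-stratum} $\tau$ consists of a sequence $(j_1,\dots,j_k)$, possibly with repetitions, and a connected component $Z$ of $D_{j_1}\cap\dots\cap D_{j_k}$. Let $[\tau]$ be the part of the intersection product $D_{j_1}\cdots D_{j_k}$ supported on $Z$. It is the product of $[Z]$ with one factor $D_j$ for each repetition of $j$. Since $K_B$ and all $D_j$ are nef,
\begin{equation}\label{positive}
K_B^{n-k}\cdot[\tau]\geq0.
\end{equation}
Choose a general point $b_\tau\in Z$. For $y\in g^{-1}(b_\tau)$, let $\Gamma_{\tau,y}\subset(\bQ/\bZ)^k$ be the group $\Gamma_y$, embedded by the coordinates that belong to $D_{j_1},\dots,D_{j_k}$. Finally, put $R=K_Y-g^*K_B$ and $\cE=(g_*\cO_Y)^\vee$.

\begin{lemm}\label{formula}
For $1\leq k\leq n$, the following equalities hold in $H^{2k}(B,\bQ)$, the sums being over all $k$-strata $\tau$ and all $y\in g^{-1}(b_\tau)$:
$$k!\,\ch_k(\cE)=\sum_{\tau,y}T(\Gamma_{\tau,y})[\tau],\qquad g_*(R^k)=\sum_{\tau,y}V(\Gamma_{\tau,y})[\tau].$$
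If $X$ is birational to $Y$, then $\chi(\omega_X)=\chi(\omega_B\otimes\cE)$ and $K_X^n\leq K_Y^n$.
\end{lemm}

\begin{proof}
The summand of $g_*\cO_Y$ that comes from the germ $(Y,y)$ is free, with basis $z^x$, $x\in M\cap[0,1)^l$. Exterior differentiation is a flat connection on $g_*\cO_Y$ with logarithmic poles along $D$. Its residue along $\{z_i=0\}$ multiplies $z^x$ by $x_i$. For a bundle with such a connection, the residue formula (\cite{Oh}, \cite[Appendix B]{EV}) reads
$$k!\,\ch_k=(-1)^k\sum_\tau\Tr(\Res_{D_{j_1}}\circ\dots\circ\Res_{D_{j_k}})(b_\tau)\,[\tau].$$
Passing to the dual bundle gives the first equality.

Write $R=\sum R_j$, where $R_j$ is the part of the ramification divisor lying over $D_j$. By the local description, the irreducible components of $g^{-1}(D_j)$ are disjoint. In a neighborhood of a component with ramification index $e$, we have $R_j=(1-1/e)g^*D_j$. So, on a connected component $W$ of $g^{-1}(Z)$, the product $R_{j_1}\cdots R_{j_k}$ is $\prod(1-1/e_i)$ times the product $g^*D_{j_1}\cdots g^*D_{j_k}$. The part of the latter supported on $W$ pushes forward to $\sum_{y\in W\cap g^{-1}(b_\tau)}|\Gamma_y|\,[\tau]$. This gives the second equality.

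The same description shows that the effective divisor $R_j$ has non-negative degree on the curves in its support. Hence $R_j$ and $K_Y$ are nef, and $K_X^n\leq\vol(K_Y)=K_Y^n$. Both $X$ and $Y$ have rational singularities, so $\chi(\omega_X)=\chi(\omega_Y)$. By duality, $g_*\omega_Y=\omega_B\otimes\cE$.
\end{proof}

The Gorenstein condition enters through the next lemma.

\begin{lemm}\label{full}
Suppose that $X$ is Gorenstein and that there is a birational morphism $\pi\colon X\to Y$. If $y\in Y$ lies over $D$ and $V(\Gamma_y)\neq0$, then $\Gamma_y$ has a full element.
\end{lemm}

\begin{proof}
Let $M^\vee\subset\bZ^l$ be the lattice dual to $M$, and let $\sigma$ be the positive orthant. The germ $(Y,y)$ is the product of a smooth germ and the germ, at its fixed point, of the affine toric variety $U$ defined by $(M^\vee,\sigma)$. The hypothesis $V(\Gamma_y)\neq0$ says that $e_i\geq2$ for all $i$. Equivalently, no standard basis vector $\varepsilon_i$ belongs to $M^\vee$.

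Let $X^c=\Proj_Y\bigoplus_{r\geq0}\pi_*\cO_X(rK_X)$ be the relative canonical model. By the relative base point free theorem, $rK_X$ is $\pi$-free for {\it all} large $r$. Hence $K_{X^c}$ is Cartier. The relative canonical algebra can be computed on any resolution, locally over $Y$. So, over a neighborhood of $y$, the variety $X^c$ is the product of a smooth germ and the relative canonical model of $U$.

The latter is the toric variety whose cones are spanned by the compact faces of the convex hull of $(\sigma\cap M^\vee)\setminus\{0\}$ (see \cite[\S11.4]{CLS}). Let $Q$ be a compact facet, and let $m=(m_1,\dots,m_l)$ be the linear form equal to $1$ on $Q$. Since the canonical divisor is Cartier at the fixed point that corresponds to $Q$, we have $m\in M$. Moreover $m\geq1$ on $(\sigma\cap M^\vee)\setminus\{0\}$, so all $m_i$ are positive.

Fix $i$. The vertices of $Q$ span $\bQ^l$, so one of them, say $u$, has $u_i\geq1$. As $u\neq\varepsilon_i$, we get $m_i<\langle m,u\rangle=1$. Thus $m\in(0,1)^l$ is a full element of $\Gamma_y$.
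\end{proof}

One full element is enough to give an estimate that is uniform in $\Gamma$.

\begin{lemm}\label{fourier}
If $\Gamma\subset(\bQ/\bZ)^k$ has a full element, then
$$V(\Gamma)\leq|\Gamma|\leq(4\sqrt2)^k\,T(\Gamma).$$
\end{lemm}

\begin{proof}
The set $S$ of full elements is the support of the function
$$\psi(x)=\prod_{i=1}^k\big(1-\exp(2\pi\sqrt{-1}\,x_i)\big).$$
This function is non-zero, and it is a linear combination of at most $2^k$ characters of $\Gamma$. By the uncertainty principle for finite abelian groups (see \cite{DS}, \cite[Chapter 14]{Te}), the supports of a non-zero function and of its Fourier transform have cardinalities whose product is at least $|\Gamma|$. Therefore $|S|\geq2^{-k}|\Gamma|$.

Multiplication by an integer prime to $|\Gamma|$ permutes $S$. So the algebraic integer $\prod_{x\in S}\psi(x)$ is a non-zero rational integer. Now we use $S=-S$ and the inequality $\sin\pi t\leq4t(1-t)$ for $0\leq t\leq1$:
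$$\Big(\prod_{x\in S}x_1\cdots x_k\Big)^2=\prod_{x\in S}\prod_{i=1}^kx_i(1-x_i)\geq\prod_{x\in S}\frac{|\psi(x)|}{8^k}\geq8^{-k|S|}.$$
The inequality of arithmetic and geometric means gives $T(\Gamma)\geq8^{-k/2}|S|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $B$ embeds in an abelian variety and $X$ has rational singularities, so $X\dashrightarrow B$ is a morphism. Since $X$ is normal, it lifts to a birational morphism $X\to Y$. By Lemmas \ref{full} and \ref{fourier}, every group $\Gamma$ attached to a $k$-stratum satisfies $V(\Gamma)\leq(4\sqrt2)^kT(\Gamma)$. Lemma \ref{formula} and \eqref{positive} then give
$$K_B^{n-k}\cdot g_*(R^k)\leq(4\sqrt2)^k\,K_B^{n-k}\cdot k!\ch_k(\cE),$$
where both sides are non-negative. This also holds for $k=0$.

For a product of curves and an abelian variety, $\ch(\omega_B)\td(B)=e^{K_B/2}$. By Riemann--Roch,
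\begin{align*}
n!\,\chi(\omega_X)&=\sum_{k=0}^n\binom nk2^{k-n}\,K_B^{n-k}\cdot k!\ch_k(\cE)\\
&\geq(4\sqrt2)^{-n}\sum_{k=0}^n\binom nkK_B^{n-k}\cdot g_*(R^k)=(4\sqrt2)^{-n}K_Y^n.
\end{align*}
As $K_Y^n\geq K_X^n$, this proves the first inequality. Finally, $X$ has maximal Albanese dimension. Generic vanishing \cite{GL} gives $\chi(\omega_X)=h^0(\omega_X\otimes\alpha)$ for general $\alpha\in\mathrm{Pic}^0(X)$, and so $\chi(\omega_X)\leq p_g(X)$ by semicontinuity.
\end{proof}

For $k\leq3$ we can do better than Lemma \ref{fourier}. Let
$$\Gamma_0=\big\{(0,0,0),\ (0,\tfrac12,\tfrac12),\ (\tfrac12,0,\tfrac12),\ (\tfrac12,\tfrac12,0)\big\}.$$
It has $T(\Gamma_0)=0$ and $V(\Gamma_0)=\frac12$. A point $y$ with $\Gamma_y=\Gamma_0$ is of type $\frac12(1,1,1)$.

\begin{lemm}\label{sharp}
Let $\Gamma\subset(\bQ/\bZ)^k$ be a finite subgroup. Then $V(\Gamma)=2T(\Gamma)$ if $k=1$, and $V(\Gamma)\leq6T(\Gamma)$ if $k=2$. If $k=3$ and $\Gamma\neq\Gamma_0$, then $V(\Gamma)\leq12T(\Gamma)$.
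\end{lemm}

\begin{proof}
The case $k=1$ is immediate. For $k=2,3$ we use induction on $|\Gamma|$. We may assume that all $e_i\geq2$, since otherwise $V(\Gamma)=0$. Write $t=T/|\Gamma|$ and $v=V/|\Gamma|$.
\medskip

{\it Step 1}. Suppose that some element of $\Gamma$ has exactly one non-zero coordinate, say the last. The elements supported on this coordinate form a cyclic group of order $m\geq2$. Let $\Gamma'$ be the image of $\Gamma$ under multiplication of the last coordinate by $m$, and let $\Gamma''$ be the projection of $\Gamma$ to the other coordinates.

Above an element of $\Gamma'$ with last coordinate $x'$, the last coordinate takes the values $(x'+j)/m$ for $0\leq j<m$. Hence
$$t(\Gamma)=\frac{m-1}{2m}\,t(\Gamma'')+\frac1m\,t(\Gamma'),\qquad v(\Gamma)=\frac{m-1}m\,v(\Gamma'')+\frac1m\,v(\Gamma').$$
The inequality for $\Gamma$ follows from those for $\Gamma'$ and $\Gamma''$, unless $\Gamma'=\Gamma_0$. In that case
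$$12\,t(\Gamma)=\frac{3m-3}{8m}\geq\frac{2m-1}{8m}=v(\Gamma).$$

From now on, no element of $\Gamma$ has exactly one non-zero coordinate. Put $\nu=|\Gamma|$. If $k=2$, both coordinates are then injective. The rearrangement inequality gives
$$t(\Gamma)\geq\frac1\nu\sum_{j=1}^{\nu-1}\frac j\nu\Big(1-\frac j\nu\Big)=\frac{1-\nu^{-2}}6\geq\frac{v(\Gamma)}6.$$
This settles the case $k=2$.
\medskip

{\it Step 2}. Let $k=3$. Let $H_i\subset\Gamma$ be the kernel of the $i$-th coordinate, and put $h_i=|H_i|=\nu/e_i$. For $i\neq j$ we have $H_i\cap H_j=0$. Therefore
\begin{equation}\label{divide}
h_ih_j\mid\nu\quad\text{and}\quad h_i\mid e_j\qquad(i\neq j).
\end{equation}
The set $S$ of full elements is the complement of $H_1\cup H_2\cup H_3$.

Put $q(x)=x(1-x)$ and $s=x_1+x_2+x_3$, and let $x_0$ be the fractional part of $s$. A direct expansion gives
$$2\prod_{i=1}^3x_i+2\prod_{i=1}^3(1-x_i)-\sum_{i=1}^3q(x_i)=(s-1)(s-2)\geq-q(x_0).$$
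Summing over $S=-S$, we obtain
$$4T(\Gamma)\geq\sum_{x\in S}\big(q(x_1)+q(x_2)+q(x_3)-q(x_0)\big).$$
If a homomorphism from a finite group $H$ to $\bQ/\bZ$ has order $m$, then the sum of $q$ over $H$ is $|H|(1-m^{-2})/6$. Let $\kappa$ be the order of the kernel of the homomorphism $x_0$, and let $m_i$ be the order of $x_0|_{H_i}$. Put
$$w_i=\frac2{h_i}+h_i(1-m_i^{-2}).$$
We evaluate the sum over $S$ by subtracting the sums over the $H_i$ from the sum over $\Gamma$. The result is
$$24\,T(\Gamma)\geq2\nu-2\sum h_i-\frac1\nu\sum h_i^2+\frac{\kappa^2}\nu+\sum w_i.$$
Since $2V(\Gamma)=2\nu\prod(1-h_i/\nu)$, it suffices to prove
\begin{equation}\label{goal}
w_1+w_2+w_3+\frac{\kappa^2}\nu+\frac{2h_1h_2h_3}{\nu^2}\geq\frac{(h_1+h_2+h_3)^2}\nu.
\end{equation}

Call the index $i$ {\it active} if $m_i\geq2$. If $i$ is not active, then $w_i=2/h_i$ and $H_i\subset\ker x_0$. If $h_i=2$, the non-zero element of $H_i$ has two coordinates equal to $\frac12$, so $i$ is not active. Thus an active index has $h_i\geq3$ and $w_i\geq2/h_i+3h_i/4$, and it has $w_i=10/3$ if $h_i=3$. It follows that every active index satisfies
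\begin{equation}\label{active}
w_i\geq\frac{10}3,\qquad w_i\geq\frac{h_i}3+\frac{13}6,\qquad w_i\geq4-\frac2{h_i}.
\end{equation}

{\it Step 3}. We prove \eqref{goal} according to the number of active indices. Write $(h_1,h_2,h_3)=(a,b,c)$.
\smallskip

{\it Three active indices}. By \eqref{divide} all $e_i\geq3$, and the right side of \eqref{goal} is at most $(a+b+c)/3+6$. We conclude by \eqref{active}.
\smallskip

{\it Two active indices}, say $1$ and $2$, with $a\geq b\geq3$. Since $\kappa\geq c$, it is enough to show that $w_1+w_2\geq\Phi$, where
$$\Phi=\frac{(a+b)^2}\nu+\frac{2c(a+b)}\nu-\frac{2abc}{\nu^2}-\frac2c.$$
By \eqref{divide}, $\nu\geq ab$ and $\nu\geq c\operatorname{lcm}(a,b)$. Put $r=a/b$. If $r\geq2$, then
$$\Phi\leq4+r+\frac3r\leq\frac{9r}4+\frac{10}3\leq w_1+w_2.$$
If $1<r<2$, then $\operatorname{lcm}(a,b)\geq2a$, and $\Phi\leq3+r+2/r\leq6<w_1+w_2$.

If $r=1$, then $\Phi$ is a decreasing function of $\nu$ on the range $\nu\geq a\max(a,c)$. So $\Phi\leq4+4(a-1)/c$ if $c\geq a$, and $\Phi\leq4+4c/a-2c/a^2-2/c$ if $c\leq a$. Both bounds are largest at $c=a$. Hence $\Phi\leq8-4/a\leq w_1+w_2$, by \eqref{active}.
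\smallskip

{\it One active index}, say $1$, with $b\geq c$. Put $e=e_1$. Then $\nu=ae$, both $b$ and $c$ divide $e$, and $\kappa\geq bc$. It is enough to show that
\begin{equation}\label{one}
w_1+\frac2b+\frac2c+\frac{2bc}{ae^2}+\Psi\geq\frac ae+\frac{2(b+c)}e,\qquad\Psi=\frac{b^2c^2-(b+c)^2}{ae}.
\end{equation}
If $c=1$, then $\Psi\geq-5/(2a)$ and $2(b+1)/e\leq2+2/b$. So \eqref{one} follows from $w_1\geq a/2+5/(2a)$. If $c\geq2$ and $e=2$, then $b=c=2$, and \eqref{one} follows from $a/4+4/a\geq2$.

Let $c\geq2$ and $e\geq3$, so that $\Psi\geq0$. If $b<e$, the right side of \eqref{one} is at most $a/3+2$, and \eqref{active} applies. If $c<b=e$, it is at most $a/3+3$, while $\Psi\geq11/(3a)$ and
$$w_1-\frac a3+\Psi\geq\frac{5a}{12}+\frac{17}{3a}>3.$$
If $c=b=e$, it is at most $a/3+4$, while $\Psi\geq15/a$ and $5a/12+15/a\geq5$.
\smallskip

{\it No active index}, with $a\geq b\geq c$. Since $\kappa\geq ab$, it is enough to show that
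$$\frac2a+\frac2b+\frac2c\geq\frac{(a+b+c)^2-a^2b^2}\nu.$$
The right side is positive only for $(a,1,1)$, $(2,2,1)$, $(3,2,2)$ and $(2,2,2)$. In the first three cases $\nu$ is at least $2a$, $4$ and $6$ respectively, and the inequality holds. In the last case $4\mid\nu$, and the inequality holds for $\nu\geq8$. For $\nu=4$ we have $\Gamma=\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Write $K=K_B$ and $c_2=c_2(B)$. By Lemmas \ref{formula} and \ref{sharp}, together with \eqref{positive},
$$g_*R=2\ch_1(\cE),\qquad K\cdot g_*(R^2)\leq12\,K\cdot\ch_2(\cE).$$
The three coordinates of $\Gamma_0$ are distinct, so this group occurs only over triple points of $D$. Each point $y$ with $\Gamma_y=\Gamma_0$ is counted in six $3$-strata, and so contributes $6V(\Gamma_0)=3$ to $R^3$. Hence
$$R^3\leq72\ch_3(\cE)+3N.$$
Riemann--Roch and the projection formula give
\begin{align*}
72\chi(\omega_X)&=3(\deg g)Kc_2+6(K^2+c_2)\ch_1(\cE)+36K\ch_2(\cE)+72\ch_3(\cE),\\
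K_Y^3&=(\deg g)K^3+3K^2g_*R+3Kg_*(R^2)+R^3.
\end{align*}
Since $K$ is nef, Miyaoka's theorem \cite{Mi} says that $(3c_2-K^2)\cdot L\geq0$ for every nef divisor $L$. In particular $K^3\leq3Kc_2$ and $c_2\cdot g_*R\geq0$. Comparing the two expressions term by term, we get $K_X^3\leq K_Y^3\leq72\chi(\omega_X)+3N$. Optimality is shown in Examples \ref{E1} and \ref{E2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
As in the proof of Theorem \ref{main}, there is a birational morphism $X\to Y$, and $\chi(\omega_X)\leq p_g(X)$. Since $K_X$ is nef and $Y$ is $\bQ$-factorial, the negativity lemma shows that $X\to Y$ is an isomorphism over the terminal locus of $Y$. So $N=0$ for a threefold of odd index. In both cases we obtain $K_X^n\leq c\,p_g(X)$.

Let $\mu\colon X'\to X$ be a resolution on which the moving part $|H|$ of $|K_{X'}|$ is free, and put $P=\mu^*K_X$. Let $k=n-d$ be the dimension of the canonical image. The degree of this image is at least $p_g(X)-k$, hence at least $p_g(X)/(k+1)$. If $k=n$, statement (1) follows from $H^n\leq P^n$.

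Let $k<n$. Then $k+1$ general sections of $H$ define a surjective morphism $f\colon X'\to\bP^k$. A general fiber $G$ of $f$ has at least $p_g(X)/(k+1)$ components. They are general fibers of the Stein factorization of $\varphi_1\circ\mu$, so each has volume $\vol(F)$.

By \cite[Theorem 1.4]{PS}, the sheaf $f_*\omega_{X'}^{\otimes m}\otimes\cO_{\bP^k}(m(k+1))$ is globally generated for all $m\geq1$. Thus every section of $mK_G$ extends to a section of $m(K_{X'}+(k+1)H)$. We multiply the extension by the $m(k+1)$-th power of the equation of the fixed part of $|K_{X'}|$, which vanishes on no component of $G$. This gives a section of $m(k+2)K_{X'}$. For sufficiently divisible $m$, such sections come from $m(k+2)P$. Therefore
$$\frac{p_g(X)}{k+1}\vol(F)\leq\vol(K_G)\leq(k+2)^dP^d\cdot H^k\leq(k+2)^dK_X^n.$$
This proves the estimate in (2). The last assertion holds because varieties of general type of fixed dimension and bounded volume are birationally bounded \cite[Corollary 1.2]{HM}.
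\end{proof}

\section{\bf Construction of examples}

Throughout this section $E$ is an elliptic curve.

\begin{exam}\label{E1}{\bf The coefficient $3$.}
This is the threefold of Ein and Lazarsfeld \cite[Example 1.13]{EL}. Let $C\to E$ be a double cover with $b>0$ branch points, and let $X$ be the quotient of $C^3$ by the diagonal involution. It is minimal, and it is a normal crossing cover of $E^3$. Over each of the $b^3$ triple points of the branch divisor there is one point, with group $\Gamma_0$. Hence
$$N=b^3,\qquad\chi(\omega_X)=0,\qquad K_X^3=3b^3.$$
\end{exam}

\begin{exam}\label{E2}{\bf The coefficient $72$.}
Let $C\to E$ be the cyclic triple cover obtained by taking a cube root of a reduced divisor of degree $b>0$, with $3\mid b$. Let $\sigma$ generate its Galois group, and put
$$X=C^3/\langle\sigma\times\sigma\times\sigma^{-1}\rangle.$$
The singular points of $X$ are of type $\frac13(1,1,2)$, so $X$ is minimal and $N=0$. Over each of the $b^3$ triple points in $E^3$ there is one point. Its group is $\{x\in(\frac13\bZ/\bZ)^3: x_1+x_2=x_3\}$, whose full elements are $(\frac13,\frac13,\frac23)$ and $(\frac23,\frac23,\frac13)$. The $3$-strata with repetitions have degree zero. Lemma \ref{formula} gives
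$$\chi(\omega_X)=\tfrac29b^3,\qquad K_X^3=16b^3=72\chi(\omega_X).$$
\end{exam}

{\em Equality holds in Theorem \ref{three} for both families, with arbitrarily large volume.}

\begin{exam}\label{E3}{\bf Unbounded canonical degree with $\chi(\omega_X)>0$.}
It is known that, for $n\geq3$, the volume of a variety of maximal Albanese dimension is not bounded in terms of $\chi(\omega_X)$ (see the last question of \cite{BPS}). The following variant of Example \ref{E1} gives the same conclusion for the canonical degree, with $\chi(\omega_X)=2$. The use of a torsion twist to remove canonical sections follows \cite[Example 2.3]{CJ}, where it is credited to J.~A.~Chen and Hacon.
\medskip

{\it Step 1}. Let $B=E\times E^2$, with coordinates $(z_1,z_2,z_3)$, and fix $m\geq1$. On the first factor, take a line bundle $M_1$ of degree $2$ and a non-trivial $2$-torsion line bundle $\eta$. On $E^2$, let $M_2$ be the product principal polarization. Let $M_3$ be the pull-back of a line bundle of degree $1$ under $(z_2,z_3)\mapsto z_2+mz_3$. On $E^2$ we have $M_2\cdot M_3=m^2+1$.

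Pull these bundles back to $B$ and choose general divisors $D_i=\{f_i=0\}\in|2M_i|$. They define a $(\bZ/2\bZ)^2$-cover $g\colon X\to B$ (see \cite{Pa}) with $g_*\omega_X=\cO_B\oplus L_1\oplus L_2\oplus L_3$, where
$$L_1=M_2+M_3+\eta,\qquad L_2=M_1+M_3,\qquad L_3=M_1+M_2+\eta.$$
This is a normal crossing cover. Its singular points are of type $\frac12(1,1,1)$, and $K_X\equiv g^*(M_1+M_2+M_3)$ is ample. The bundles $L_1,L_2,L_3$ have respectively $0,2,2$ independent sections, and their Euler characteristics are $0,0,2$. So $p_g(X)=5$ and $\chi(\omega_X)=2$.
\medskip

{\it Step 2}. For $i=2,3$, let $s_i$ span $H^0(M_i)$ and put $\rho_i=s_i^2/f_i$. These functions define pencils without fixed part, and the second pencil is free. So $(\rho_2,\rho_3)\colon E^2\dashrightarrow\bP^1\times\bP^1$ is dominant, of degree $2M_2\cdot2M_3=4(m^2+1)$.

Let $\mathbb K$ be the function field of the first factor. Divide the canonical forms of $X$ by the pull-back of a non-zero $3$-form on $B$. The sections of $L_2$ give functions in $\mathbb Ku$ and those of $L_3$ give functions in $\mathbb Kw$, where $u^2\in\mathbb K^*\rho_3$ and $w^2\in\mathbb K^*\rho_2$. We may take $u$ and $w$ among these functions. The function field of the canonical image therefore lies in $\mathbb K(u,w)$. It contains $u$, $w$ and a non-constant element of $\mathbb K$, so $\varphi_1$ is generically finite. Moreover
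$$\deg\varphi_1\geq\frac{[\bC(X):\mathbb K(\rho_2,\rho_3)]}{[\mathbb K(u,w):\mathbb K(\rho_2,\rho_3)]}\geq4(m^2+1).$$
\end{exam}

{\em Letting $m$ grow, we obtain minimal threefolds of maximal Albanese dimension with $\chi(\omega_X)=2$, $p_g(X)=5$ and arbitrarily large canonical degree.}

\begin{rema}
The proof of Theorem \ref{main} uses the Gorenstein condition only to find full elements. A group $\Gamma\subset(\bQ/\bZ)^k$ with all $e_i\geq2$ and no full element is a union of subgroups of indices $e_1,\dots,e_k$, which forces $\sum1/e_i>1$. Hence Theorem \ref{main} also holds, for any Cartier index, when every ramification index of $g$ is either $1$ or at least $n$.
\end{rema}

We close by asking whether the hypothesis on the branch divisor is needed.

\begin{qu}
Is there a constant $c(n)$ such that $K_X^n\leq c(n)\chi(\omega_X)$ for all Gorenstein minimal $n$-folds of general type and maximal Albanese dimension?
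\end{qu}

\begin{qu}
Does canonical boundedness hold for all minimal threefolds of general type with maximal Albanese dimension and odd Cartier index?
\end{qu}

\begin{thebibliography}{99}

\bibitem{Bar} M.~\'A. Barja, {\it Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. {\bf 164} (2015), 541--568.

\bibitem{BPS} M.~\'A. Barja, R. Pardini, L. Stoppino, {\it The eventual paracanonical map of a variety of maximal Albanese dimension}, arXiv:1606.03301.

\bibitem{Bea} A. Beauville, {\it L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem{CDJ} J.~A. Chen, O. Debarre, Z. Jiang, {\it Varieties with vanishing holomorphic Euler characteristic}, arXiv:1105.3418.

\bibitem{CH} M. Chen, C.~D. Hacon, {\it On the geography of Gorenstein minimal 3-folds of general type}, Asian J. Math. {\bf 10} (2006), 757--763.

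\bibitem{CJ} M. Chen, Z. Jiang, {\it Unboundedness of fiber invariants of canonically fibred varieties of general type}, arXiv:1309.4327.

\bibitem{CLS} D. Cox, J. Little, H. Schenck, {\it Toric varieties}, Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., 2011.

\bibitem{DS} D. Donoho, P. Stark, {\it Uncertainty principles and signal recovery}, SIAM J. Appl. Math. {\bf 49} (1989), 906--931.

\bibitem{DG} R. Du, Y. Gao, {\it On abelian canonical $n$-folds of general type}, arXiv:1612.05352.

\bibitem{EL} L. Ein, R. Lazarsfeld, {\it Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. {\bf 10} (1997), 243--258.

\bibitem{EV} H. Esnault, E. Viehweg, {\it Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. {\bf 86} (1986), 161--194.

\bibitem{GL} M. Green, R. Lazarsfeld, {\it Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

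\bibitem{Hac} C.~D. Hacon, {\it On the degree of the canonical maps of 3-folds}, Proc. Japan Acad. Ser. A {\bf 80} (2004), 166--167.

\bibitem{HM} C.~D. Hacon, J. McKernan, {\it Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. {\bf 166} (2006), 1--25.

\bibitem{Mi} Y. Miyaoka, {\it The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. {\bf 10} (1987), 449--476.

\bibitem{Oh} M. Ohtsuki, {\it A residue formula for Chern classes associated with logarithmic connections}, Tokyo J. Math. {\bf 5} (1982), 13--21.

\bibitem{Pa} R. Pardini, {\it Abelian covers of algebraic varieties}, J. Reine Angew. Math. {\bf 417} (1991), 191--213.

\bibitem{PS} M. Popa, C. Schnell, {\it On direct images of pluricanonical bundles}, Algebra Number Theory {\bf 8} (2014), 2273--2295.

\bibitem{Te} A. Terras, {\it Fourier analysis on finite groups and applications}, Cambridge Univ. Press, 1999.

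\bibitem{Zh} T. Zhang, {\it Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. {\bf 359} (2014), 1097--1114.

\end{thebibliography}

\end{document}
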